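\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Q}{\mathbb Q}

\title{A note on dp-rank and op-dimension in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any theory, the dp-rank and the op-dimension of any partial type are witnessed by formulas $\phi(\bar x;y)$ with parameters, where $y$ is a single variable. This extends Simon's one-variable theorem for stability and NIP, and answers a question of Ramakrishnan.
\end{abstract}
\maketitle

Simon \cite{Sim21} showed that the order property and the independence property, when they occur in a theory, occur for a formula with parameters in two single variables. Each of these properties concerns one family of definable sets. Their quantitative refinements, op-dimension and dp-rank, count how many families can cut a type independently of one another. We prove that any number of such families can be reduced to one parameter variable each, without losing their independence.

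We work in a monster model of a complete theory $T$. Formulas may have parameters, and $\pi(\bar x)$ is a consistent partial type over a small set. A formula $\phi(\bar x;\bar y)$ has \emph{IP on $\pi$} if its instances cut out all subsets of some infinite set of realizations of $\pi$. If no formula does, $\pi$ is \emph{NIP}. A \emph{row} is a pair $(\phi(\bar x;\bar y),R)$, where $R$ is one of the relations $=$ and $<$. A family of rows $(\phi_\alpha(\bar x;\bar y_\alpha),R_\alpha)_{\alpha<\kappa}$ is a \emph{pattern in $\pi$} if there are \emph{witnesses} $\bar b_{\alpha,i}$ ($\alpha<\kappa$, $i\in\Q$) and $\bar a_\eta\models\pi$ ($\eta\in\Q^\kappa$) such that
\[\models\phi_\alpha(\bar a_\eta;\bar b_{\alpha,i})\iff \eta(\alpha)\mathrel{R_\alpha} i.\]
When every $R_\alpha$ is $=$, this is an ict-pattern, and one exists exactly when $\pi$ has dp-rank $\geq\kappa$ \cite[Chapter 4]{Guide}. When every $R_\alpha$ is $<$, it is an ird-pattern, and one exists exactly when $\pi$ has op-dimension $\geq\kappa$ \cite{GH,Sim18}. Here $\kappa$ is a finite or infinite cardinal, and ``$\geq\kappa$'' is the negation of ``$<\kappa$'' as defined in \cite{Guide,Sim18}.

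\begin{thm*}
Let $T$ be any complete theory and $\pi(\bar x)$ any partial type.
\begin{enumerate}
\item If some formula has IP on $\pi$, then so does a formula $\theta(\bar x;y)$ where $y$ is a single variable.
\item If $(\phi_\alpha(\bar x;\bar y_\alpha),R_\alpha)_{\alpha<\kappa}$ is a pattern in $\pi$, then there is a pattern $(\theta_\alpha(\bar x;y),R'_\alpha)_{\alpha<\kappa}$ in $\pi$ where $y$ is a single variable and each $R'_\alpha$ is either $R_\alpha$ or $<$. If $\pi$ is NIP, the new witnesses $b_{\alpha,i}$ can be taken among the coordinates of realizations of $\pi$.
\end{enumerate}
\end{thm*}

To recover the theorem of \cite{Sim21}, apply (1), or (2) with a single order row, to the type $\bar x=\bar x$. Then exchange the two sides of the formula and apply it again. For general $\kappa$, part (2) shows that op-dimension is computed by ird-patterns with single parameter variables. For dp-rank, it gives a positive answer to a question of Ramakrishnan, stated in the introduction of \cite{KS}.

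\begin{cor*}
Let $\pi(\bar x)$ be a partial type over $A$ of dp-rank $\geq\kappa$. There are $B\supseteq A$, $\bar a\models\pi$ and $\kappa$ sequences of singletons, mutually indiscernible over $B$, none of which is indiscernible over $B\bar a$. If $\kappa$ is finite, then $B\setminus A$ can be taken finite.
\end{cor*}

Kaplan and Simon \cite{KS} proved the corollary when $\pi$ is not NIP. For NIP types in NTP$_2$ theories, they showed that dp-rank is witnessed by sequences of realizations of $\pi$, and Chernikov \cite{Che} removed the assumption on the theory. This settles the case $|\bar x|=1$. The corollary is also known when $T$ is dp-minimal \cite{Sim14}. The case that remained is that of NIP types in several variables. (The statement for all types is attributed to \cite{KS} in \cite[Fact 5.8]{KOU}, but \cite{KS} lists it as open.) For op-dimension, the closest result is \cite{Sim18}, which builds independent linear quasi-orders on realizations of a type in an NIP theory. In the negative direction, Johnson \cite{Joh} showed that the theorem of \cite{Sim21} has no analogue for the strict order property. Two examples at the end of this note show that one cannot always have $R'_\alpha=R_\alpha$ in the theorem, nor $B=A$ in the corollary.

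\bigskip
We begin with part (1). This is the argument of \cite{Sim21} relativized to $\pi$, with a sequence of pairs taking the place of graph indiscernibles. Let $B$ contain the parameters of $\pi$ and of a formula $\phi$. We use the standard fact that each of the following is equivalent to $\phi$ having IP on $\pi$ (see \cite[Chapter 2]{Guide} and the proof of \cite[Claim 2.1]{KS}):
\begin{itemize}
\item[(a)] some instance of $\phi$ alternates infinitely often along a $B$-indiscernible sequence of realizations of $\pi$;
\item[(b)] for every small set $X$, there are $\bar b_w$ ($w\in X$) and $\bar a_S\models\pi$ ($S\subseteq X$) such that $\phi(\bar a_S;\bar b_w)$ holds if and only if $w\in S$.
\end{itemize}

Suppose that $\phi(\bar x;\bar y,\bar z)$ has IP on $\pi$, with $\bar y$ and $\bar z$ non-empty. By induction, it suffices to find a formula with IP on $\pi$ whose parameter variable is $\bar y$ or $\bar z$. Apply Ramsey and compactness to consecutive pairs from an alternating sequence as in (a). We get $\bar b,\bar c$ and a $B\bar b\bar c$-indiscernible sequence $(\bar a_j^0,\bar a_j^1:j\in\Q)$ of pairs of realizations of $\pi$ such that
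\[\models\phi(\bar a_j^\epsilon;\bar b,\bar c)\iff\epsilon=0,\]
and such that the $\bar a_j^\epsilon$, ordered lexicographically by $(j,\epsilon)$, form a $B$-indiscernible sequence. For $s\in\{0,1\}^m$, consider the type of $(\bar a_k^{s(k)}:k<m)$ over $B\bar b$.

If this type depends only on $m$, then for each $s$ there is $\bar c_s$ such that, for $k<m$, $\phi(\bar a_k^0;\bar b,\bar c_s)$ holds exactly when $s(k)=0$. By compactness, $\phi(\bar x;\bar b,\bar z)$ has IP on $\pi$.

Otherwise, some $s$ and $s'$ which differ at only one place $k$ give different types. So there is $\theta(\bar x;\bar y)$ over $C=B\cup\{\bar a_l^{s(l)}:l<m,\ l\neq k\}$ such that $\theta(\bar a_j^0;\bar b)\wedge\neg\theta(\bar a_j^1;\bar b)$ holds for $j=k$, and hence for all $j\in(k-1,k+1)$. The $\bar a_j^\epsilon$ with $j$ in that interval form a $C$-indiscernible sequence, so $\theta$ has IP on $\pi$ by (a). This proves (1).

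Part (2) follows when $\pi$ is not NIP: take every $\theta_\alpha$ to be the formula given by (1), and apply (b) with $X=\kappa\times\Q$.

\bigskip
We turn to the main case, where $\pi$ is NIP. To keep track of where the witnesses lie, we now let a row be a triple $(\phi(\bar x;\bar y),q(\bar y),R)$, where $q$ is a partial type that the tuples $\bar b_{\alpha,i}$ of that row must satisfy. By compactness, a family of rows is a pattern as soon as each finite subfamily has, for each $n$, witnesses with $\{0,\ldots,n-1\}$ in place of $\Q$.

Call witnesses \emph{homogeneous over $B$} if for every $(\sigma_\alpha)_{\alpha<\kappa}\in\Aut(\Q,<)^\kappa$, the map
\[\bar a_\eta\mapsto\bar a_{(\sigma_\alpha(\eta(\alpha)):\alpha<\kappa)},\qquad \bar b_{\alpha,i}\mapsto\bar b_{\alpha,\sigma_\alpha(i)}\]
is elementary over $B$. The first two lemmas are routine.

\begin{lemma}\label{lem:hom}
For any small set $B$, every pattern has witnesses homogeneous over $B$.
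\end{lemma}
\begin{proof}
Write the requirements as a set of formulas in variables $\bar x_\eta$ and $\bar y_{\alpha,i}$, and let $\Gamma$ be a finite part of it. Let $K\subseteq\kappa$ be a finite set containing every $\alpha$ for which some $\bar y_{\alpha,i}$ occurs in $\Gamma$. Take any witnesses, and for $\nu\in\Q^K$ write $\bar a_\nu$ for $\bar a_\eta$, where $\eta$ extends $\nu$ by $0$.

A finite tuple of $\bar a_\nu$'s and $\bar b_{\alpha,i}$'s, $\alpha\in K$, is specified by the finite sets $S_\alpha\subseteq\Q$ of indices it uses in each coordinate, together with the positions of the indices of each entry inside those sets. By the product Ramsey theorem, there are arbitrarily large finite sets $H_\alpha\subseteq\Q$ such that, on tuples with $S_\alpha\subseteq H_\alpha$ for all $\alpha\in K$, the truth values of the formulas appearing in $\Gamma$ depend only on the positions. Choose increasing maps $h_\alpha$ sending into $H_\alpha$ the finitely many rationals that occur in $\Gamma$ in coordinate $\alpha$. Interpreting $\bar x_\eta$ as $\bar a_{(h_\alpha(\eta(\alpha)):\alpha\in K)}$ and $\bar y_{\alpha,i}$ as $\bar b_{\alpha,h_\alpha(i)}$ satisfies $\Gamma$.
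\end{proof}

We will modify one row at a time. Until the end of Lemma \ref{lem:key}, fix a pattern in $\pi$ with a distinguished row $(\phi,q,R)$, and call the other rows $(\psi_\beta,q_\beta,R_\beta)$, $\beta\in K$. The set $K$ may be empty. We say that the distinguished row \emph{can be traded} for $(\phi',q',R')$ if making that substitution gives a pattern in $\pi$ and $R'$ is either $R$ or $<$.

Let $B$ contain all parameters involved, and fix witnesses homogeneous over $B$. We write them as $\bar b_i$ for the distinguished row, $\bar d_{\beta,j}$ for the other rows, and $\bar a_{i,\nu}$ with $i\in\Q$ and $\nu\in\Q^K$. For $k<\omega$, let $\bar a_{i,k}$ stand for $\bar a_{i,\nu}$ with $\nu$ constant equal to $k$. Set $V_k=(k-\frac12,k+\frac12)\cap\Q$, and let $\mathcal J_k$ be the family of sequences $(\bar d_{\beta,j}:j\in V_k)$, $\beta\in K$.

\begin{lemma}\label{lem:row}
Let $I=(\bar u_i:i\in U)$ be a sequence of realizations of a partial type $q'$, where $U$ is a dense order without endpoints. Suppose that $I$ and the sequences in $\mathcal J_k$ are mutually indiscernible over some $C\supseteq B$. Let $\bar a=\bar a_{t,k}$ for some $t\in\Q$, and let $\theta$ be a formula over $C$ such that the truth value of $\theta(\bar a;\bar u_i)$ is not constant on $U$.

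Then for some $\theta'\in\{\theta,\neg\theta\}$ and some $R'$, replacing the distinguished row by $(\theta',q',R')$ gives a pattern in $\pi$. If both truth values occur infinitely often, we can take $R'$ to be $<$.
\end{lemma}
\begin{proof}
If one truth value occurs only finitely often, choose $\theta'$ so that $\theta'(\bar a;\bar u_i)$ holds on a finite non-empty set, and let $R'$ be $=$. Otherwise, cut $U$ at any point. Both halves are infinite, so some truth value occurs infinitely often on the left while the opposite one occurs infinitely often on the right. Choose $\theta'$ so that the first of these is ``false'', and let $R'$ be $<$.

In both cases, for all $e<n<\omega$ there are $i_0<\cdots<i_{n-1}$ in $U$ such that $\theta'(\bar a;\bar u_{i_{e'}})$ holds exactly when $e\mathrel{R'}e'$. The same is true of $\psi_\beta$ and $R_\beta$ along $(\bar d_{\beta,j}:j\in V_k)$, for each $\beta\in K$. Now fix one increasing $n$-tuple from each of the sequences. Given a value of $e$ for each row, mutual indiscernibility provides an automorphism over $C$ that sends the tuples just described to the fixed ones. The images of $\bar a$ under these automorphisms, together with the fixed tuples, are witnesses indexed by $\{0,\ldots,n-1\}$.
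\end{proof}

The next lemma moves a row inside $\pi$. As far as dp-rank is concerned, it follows from \cite{KS,Che}. We give a direct proof which also preserves order rows. For those rows, the argument is in the spirit of the collapse of multi-order indiscernibles in \cite{GH,GHS}.

\begin{lemma}\label{lem:inside}
The distinguished row can be traded for a row $(\phi',q',R')$, where $q'$ says that its variable is a concatenation of finitely many realizations of $\pi$.
\end{lemma}
\begin{proof}
For $s\in\Q^m$, let $p_s=\tp(\bar a_{s(0),0},\ldots,\bar a_{s(m-1),m-1}/B)$. By homogeneity, $p_s$ depends only on the order type of $s$, and it is unchanged if the second indices $0,\ldots,m-1$ are replaced by another increasing tuple.

Suppose that $R$ is $<$, and let $t(k)=(-1)^k(k+1)$. The formula $\phi(\bar x;\bar b_0)$ alternates along $(\bar a_{t(k),k}:k<\omega)$. As $\pi$ is NIP, this sequence is not $B$-indiscernible. Hence $p_s\neq p_{s'}$ for some injective $s,s'$ of the same length $m$. Adjacent transpositions generate the symmetric group, so we may assume that $s'$ is obtained from $s$ by exchanging two values $s(k)<s(l)$ which lie in an open interval $W\subseteq\Q$ containing no other value of $s$. Let $C=B\cup\{\bar a_{s(r),r}:r<m,\ r\neq k,l\}$. By homogeneity, there is a formula $\theta$ over $C$ such that for distinct $i,i'\in W$,
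\[\models\theta(\bar a_{i,k};\bar a_{i',l})\iff i<i'.\]
Automorphisms of $\Q$ supported on $W$ in the distinguished coordinate, or on $V_k$ in another one, show that $(\bar a_{i',l}:i'\in W)$ and the sequences in $\mathcal J_k$ are mutually indiscernible over $C$. Lemma \ref{lem:row}, with $\bar a=\bar a_{s(k),k}$, gives an order row.

Suppose now that $R$ is $=$. Taking $t(k)=k\bmod 2$, we find in the same way $s,s'\in\{0,1\}^m$ with $p_s\neq p_{s'}$. We may assume that they differ at only one place $k$. Order $\Q\times\{0,1\}$ lexicographically, and choose an increasing map $\lambda$ from it to $\Q$ with $\lambda(0,0)=0$ and $\lambda(0,1)=1$. For $i\in\Q$, set
\[\bar u_i=(\bar a_{\lambda(i,s(r)),r}:r<m,\ r\neq k).\]
By homogeneity, $(\bar u_i:i\in\Q)$ and the sequences in $\mathcal J_k$ are mutually indiscernible over $B$. Since $p_s\neq p_{s'}$, there is $\theta$ over $B$ with $\models\theta(\bar a_{0,k};\bar u_0)\wedge\neg\theta(\bar a_{1,k};\bar u_0)$. On the other hand, $\bar a_{0,k}$ and $\bar a_{1,k}$ have the same type over $B\bar u_1$, because $\lambda(1,0)>1$. So for some $\bar a\in\{\bar a_{0,k},\bar a_{1,k}\}$, the truth values of $\theta(\bar a;\bar u_0)$ and $\theta(\bar a;\bar u_1)$ differ, and Lemma \ref{lem:row} applies.
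\end{proof}

We come to the key step, which shortens the variable of a row. The underlying dichotomy is that of \cite{Sim21}: either part of the parameter can be frozen, or a failure of indiscernibility produces a new formula. The difficulty is to keep the other rows, since naming one tuple $\bar a_{i,\nu}$ destroys their indiscernibility near $\nu$. We therefore name only one such tuple in each box $V_k^K$, and afterwards use NIP to fill in a whole box.

\begin{lemma}\label{lem:key}
Suppose that the distinguished row is $(\phi(\bar x;\bar y,\bar z),q(\bar y,\bar z),R)$, and let $q_1(\bar y)$ and $q_2(\bar z)$ be the projections of $q$. Then it can be traded either for a row $(\theta(\bar x;\bar y),q_1,R')$, or for a row $(\phi(\bar x;\bar b,\bar z),q_2,R)$ for some $\bar b$.
\end{lemma}
\begin{proof}
In this proof, we write the witnesses of the distinguished row as $(\bar b_i,\bar c_i)$. Assume that the first alternative fails. If $R$ is $=$, let $U=\Q$ and $\iota(e)=e$. If $R$ is $<$, let $U=\Q\setminus\mathbb Z$ and $\iota(e)=e-\frac12$. In both cases, for $e,e'<\omega$ we have $\iota(e')\in U$ and, for every $\nu$,
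\[\models\phi(\bar a_{e,\nu};\bar b_{\iota(e')},\bar c_{\iota(e')})\iff e\mathrel{R}e'.\]
Set $I=(\bar b_i:i\in U)$ and $\bar b=\bar b_{\iota(0)}$. Fix $n\geq1$. For $k<\omega$, let
\[e(k)=k\bmod n,\qquad \bar a^k=\bar a_{e(k),k},\qquad D_k=\{\bar d_{\beta,j}:\beta\in K,\ j>k-\tfrac12\}.\]

We claim that for every $k$, the sequence $I$ is indiscernible over
\[B_k=B\cup\{\bar a^l:l<k\}\cup D_k.\]
For $k=0$, this follows from homogeneity. Assume it for $k$, and let $C=B\cup\{\bar a^l:l<k\}\cup D_{k+1}$, so that $B_{k+1}=C\bar a^k$. By the induction hypothesis, $I$ is indiscernible over $C\cup\mathcal J_k$. Each sequence in $\mathcal J_k$ is indiscernible over $C$, $I$ and the other sequences in $\mathcal J_k$, as one sees by applying homogeneity to automorphisms of $\Q$ supported on $V_k$. Thus all these sequences are mutually indiscernible over $C$.

Suppose that two increasing tuples from $I$ have different types over $C\bar a^k$. Each can be moved to a common tuple lying to the right of both, one entry at a time, starting from the last. So we may assume that they differ in only one entry. Let $E\subseteq U$ be the set of their common indices, let $C'=C\cup\{\bar b_i:i\in E\}$, and let $U'$ be the maximal interval of $U$ which avoids $E$ and contains the two remaining indices. There is $\theta(\bar x;\bar y)$ over $C'$ such that the truth value of $\theta(\bar a^k;\bar b_i)$ is not constant on $U'$. Also, $(\bar b_i:i\in U')$ and the sequences in $\mathcal J_k$ are mutually indiscernible over $C'$.

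If $R$ is $<$, any $i\in U'$ can be moved to any sufficiently close rational by an automorphism of $\Q$ fixing $\mathbb Z\cup E$ pointwise. Acting in the distinguished coordinate, such an automorphism fixes $C'\bar a^k$. So in that case both truth values occur infinitely often. Whatever $R$ is, Lemma \ref{lem:row} now gives the first alternative. This contradiction proves the claim.

By the claim, $I$ is indiscernible over $B_*=B\cup\{\bar a^k:k<\omega\}$. So for each $e'<n$, there is $\bar c'_{e'}$ with $\bar b\,\bar c'_{e'}\equiv_{B_*}\bar b_{\iota(e')}\bar c_{\iota(e')}$. These tuples satisfy $q_2$. Consider the equivalence
\begin{equation}\label{eq:box}
\models\phi(\bar a_{e,\nu};\bar b,\bar c'_{e'})\iff e\mathrel{R}e'.\tag{$*$}
\end{equation}
It holds whenever $\nu$ is constant equal to $k$ and $e=e(k)$. We show that for some $k$, it holds for all $e,e'<n$ and all $\nu\in V_k^K$.

If not, there is one pair $(e,e')$ such that, for infinitely many $k$, \eqref{eq:box} fails at some $\nu\in V_k^K$. There are also infinitely many $k$ with $e(k)=e$. We can therefore choose $k_0<k_1<\cdots$ and $\nu_l\in V_{k_l}^K$ such that \eqref{eq:box} holds at $\nu_l$ exactly when $l$ is even. For each $\beta\in K$, the sequence $(\nu_l(\beta):l<\omega)$ is strictly increasing. By homogeneity, $(\bar a_{e,\nu_l}:l<\omega)$ is then $B$-indiscernible. But $\phi(\bar x;\bar b,\bar c'_{e'})$ alternates along it, which is impossible as $\pi$ is NIP.

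For the $k$ just found, the tuples $\bar a_{e,\nu}$, $\bar c'_{e'}$ and $\bar d_{\beta,j}$, with $e,e'<n$, $\nu\in V_k^K$ and $j\in V_k$, contain witnesses indexed by $\{0,\ldots,n-1\}$ for the rows in $K$ together with $(\phi(\bar x;\bar b,\bar z),q_2,R)$. Since $\bar b$ does not depend on $n$, the second alternative holds.
\end{proof}

We can now finish the proof of (2). Treat the rows in turn, by induction on $\alpha<\kappa$. At step $\alpha$, apply Lemma \ref{lem:inside} to row $\alpha$. Then, as long as its variable has length greater than one, split the variable into two non-empty parts and apply Lemma \ref{lem:key}, choosing new homogeneous witnesses each time. After finitely many trades, the row has a single variable, and its type says that this variable is a coordinate of a realization of $\pi$. The other rows are unchanged, and an order row remains an order row. At limit stages, and at the end, we still have a pattern, because this can be checked on finite subfamilies. The theorem is proved.

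\smallskip
For the corollary, apply (2) to an ict-pattern of depth $\kappa$ in $\pi$. Let $B$ consist of $A$ and the parameters of the formulas $\theta_\alpha$, and take witnesses homogeneous over $B$. The sequences $(b_{\alpha,i}:i\in\Q)$ are mutually indiscernible over $B$. If $\bar a$ is any one of the $\bar a_\eta$, then $\theta_\alpha(\bar a;y)$ shows that the sequence with index $\alpha$ is not indiscernible over $B\bar a$.

\bigskip

\begin{rem}
Equality rows may have to become order rows. Take the generic structure with two linear orders $<_1$ and $<_2$, which is also used as an example in \cite{KOU}. Intervals for the two orders give an ict-pattern of depth $2$ in $x=x$. Suppose that there is one with single parameter variables. Take witnesses homogeneous over its parameters, and let $a$ be one of the $a_\eta$.

Each of the two sequences $(b_{\alpha,i}:i\in\Q)$ is strictly monotone for both orders. If $a$ were outside its $<_1$-convex hull, then by quantifier elimination the truth value of $\theta_\alpha(a;b_{\alpha,i})$ would depend only on whether $a<_2b_{\alpha,i}$, so the formula could not hold for exactly one $i$. Thus $a$ lies in both $<_1$-convex hulls. But these are disjoint, by mutual indiscernibility.
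\end{rem}

\begin{rem}
The extra parameters in the corollary are needed, even when $T$ is $\omega$-stable (compare \cite[Question 5.7]{KOU}). Let $X$ be a set and $F$ an $\mathbb F_2$-vector space of the same large cardinality. Let $M$ be the disjoint union of two copies $P$ and $Q$ of $X\times X\times F$, with coordinate functions $s_1,s_2,f$, and write $s=(s_1,s_2)$. Equip $M$ with predicates for $P$ and $Q$ and with the equivalence relations $s_k(w)=s_k(w')$, $k=1,2$. Let $\pi$ define the set of $(u,v)\in P\times Q$ with $s(u)=s(v)$, and add to the structure the equivalence relation $f(v)-f(u)=f(v')-f(u')$ on that set. Being interpreted in $(X,F)$, the structure $M$ is $\omega$-stable and saturated. The values of $s_1(u)$, $s_2(u)$ and $f(v)-f(u)$ can be chosen independently, so $\pi$ has dp-rank $\geq3$.

Take $\bar a=(u,v)\models\pi$ and three sequences of singletons, mutually indiscernible over $\emptyset$. We show that one of them is indiscernible over $\bar a$. Let $Z=\{w\in M:s(w)=s(u)\}$. If one of the sequences lies in $Z$, then all three are mutually indiscernible over the imaginary $s(u)$. Over it, each of $u$ and $v$ lies in a strongly minimal set. So $\bar a$ has dp-rank at most $2$ over $s(u)$ by sub-additivity \cite{KOU}, and we are done.

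Suppose that none of them lies in $Z$. Along each sequence, $s_k$ is constant or injective. By mutual indiscernibility, for each $k$ there is at most one sequence on which $s_k$ is injective and takes the value $s_k(u)$. Hence one of the three sequences, say $I$, has the property that for each $k$, the equality $s_k(w)=s_k(u)$ holds either for all $w\in I$ or for none. In particular, $I$ is disjoint from $Z$. By symmetry, assume that $I\subseteq P$.

Let $\sigma$ be an automorphism sending an increasing tuple $\bar w$ from $I$ to another such tuple $\bar w'$. We bring $\sigma(\bar a)$ back to $\bar a$ by three automorphisms that fix $\bar w'$. First, apply a permutation to each factor $X$ so as to move $\sigma(\bar a)$ into $Z$. Next, add a constant to $f$ on $Z$ to correct the first entry. Finally, add a constant to $f$ on $Q$ to correct the second. Thus $\bar w\equiv_{\bar a}\bar w'$, and $I$ is indiscernible over $\bar a$.
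\end{rem}

\end{document}
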